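\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{prg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\newcommand{\angles}[1]{\langle #1\rangle}

\begin{document}

\title[Rational points and component groups]{Rational points and component groups of optimal quotients with toric reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

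\begin{abstract}
Let $\pi:J\to E$ be an optimal elliptic quotient of a Jacobian with toric reduction over a local field. Papikian and Rabinoff determined when the induced map on component groups is surjective, and showed that it need not be. We give short proofs of both results by computing the image of $\pi$ on rational points. The only component group that has to be known in advance is that of a Tate curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field, and let $J$ be the Jacobian of a smooth, projective, geometrically connected curve over $K$. A homomorphism $\pi$ from $J$ onto an elliptic curve $E$ is called an \emph{optimal quotient} if it is smooth and has connected kernel. It induces a map $\pi_*:\Phi_J\to\Phi_E$ between the geometric component groups of the N\'eron models. Ribet and Takahashi asked the following.

\begin{question}\label{question}
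If $J$ has toric reduction, must $\pi_*$ be surjective?
\end{question}

Papikian and Rabinoff \cite{PR} proved two main results about this question. The first is a criterion, which says that the surjectivity of $\pi_*$ is equivalent to each of six conditions involving the period lattice of $J$ \cite[\S3]{PR}. The second is a negative answer: every divisor $c\geq2$ of the number of roots of unity in $K$ is the order of $\coker\pi_*$ for some curve of genus $2$ \cite[\S5]{PR}. We reprove these results as Theorems \ref{criterion} and \ref{existence}.

The idea is to compute with points. Suppose that the reduction is split. In suitable coordinates on the uniformizing tori, $\pi$ is the map
\[
(x_1,\dots,x_g)\longmapsto x_1^c
\]
for some $c\geq1$. Therefore $\pi(J(L))=cE(L)$ for every finite extension $L/K$. Every component of a N\'eron model is reached by a point over an unramified extension, so $\pi_*(\Phi_J)=c\,\Phi_E$, whatever the group $\Phi_J$ may be. The same formula displays the kernel of $\pi$. It shows that $\pi$ is optimal exactly when the first coordinates of the periods of $J$ include a root of unity of order $c$ and a $c$-th root of the period of $E$. This is Lemma \ref{key}. In Section \ref{analytic} one direction of the lemma gives the criterion, and in Section \ref{surfaces} the other direction gives the examples.

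Like \cite{PR}, we rely on the basic theory of N\'eron models, on rigid-analytic uniformization, and on Weil's theorem on principally polarized surfaces. The proof of the criterion in \cite{PR} also uses Grothendieck's description of $\Phi_J$ by the monodromy pairing, the comparison of that pairing with the analytic one, the duality between optimal quotients and closed immersions, the positivity of the Rosati involution, and a lemma of Zagier \cite{Zagier}. None of these is needed here. The examples in \cite{PR} are obtained in two ways. One uses Kani's gluing theorem \cite{Kani} and a theorem on component groups under isogeny \cite[Thm.~4.3]{Pap}. The other uses the monodromy calculation and a determination of all elliptic subvarieties of $J$. We need none of these steps either, and we can drop the assumption, made in both constructions, that the two elliptic factors are not isogenous. For $c=2$ over $\Q_p$, with $p$ odd, there is also a short verification from an explicit regular model \cite[Ex.~5.1]{PR}. Our argument treats all $K$ and $c$ at once, but it produces no equation.

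The period matrix in Section \ref{surfaces} is taken from \cite[\S5]{PR}. The character $\chi$ used below and, in essence, the ``only if'' direction of Lemma \ref{key} appear in \cite[\S3]{PR}, with a different proof; they generalize constructions of Gekeler--Reversat, Bertolini--Darmon and Takahashi. The formula for $\coker\pi_*$ goes back to Ribet \cite{Ribet}. Our contribution is the shorter route to these results.

Among later work, Hamidi found counterexamples among Jacobians of Shimura curves \cite{Ham1}. He also extended part of the criterion to quotients of higher dimension, using the monodromy pairing and Tate modules \cite{Ham2}. A related question of Ribet, for target curves of genus at least $2$, is answered in \cite{ABBR} by lifting harmonic morphisms. Over number fields, the failure of optimal quotients to be surjective on rational points was studied by Howe \cite{Howe}.

\section{N\'eron models and Tate curves}

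We write $\ord$ for the normalized valuation of $K$, $k$ for the residue field, and $\C_K$ for the completion of an algebraic closure of $K$. This section recalls standard facts from \cite{BLR} and \cite[Ch.~IV--V]{Sil}.

\begin{prg}\label{neron}
Let $A$ be an abelian variety over $K$ with N\'eron model $\mathscr A$, and let $\Phi_A$ be the group of connected components of $\mathscr A_{\bar k}$. The formation of $\mathscr A$ commutes with finite unramified extensions $L/K$. For such $L$, the N\'eron mapping property gives a \emph{specialization map}
\[
A(L)\longrightarrow\Phi_A,
\]
which is a homomorphism and is functorial in $A$. It is surjective when $L$ is large enough. Indeed, each of the finitely many components has a point over a finite extension of $k$, and this point lifts by Hensel's lemma because $\mathscr A$ is smooth.

One says that $A$ has \emph{(split) toric reduction} if the identity component of $\mathscr A_k$ is a (split) torus. This property is invariant under isogeny \cite[\S7.3]{BLR}, so it passes to quotients. Toric reduction becomes split over a finite unramified extension.
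\end{prg}

\begin{prg}\label{tate}
An elliptic curve $E$ with split toric reduction is a Tate curve $\Gm^\an/q^\Z$, where $q\in K^\times$ and $\ord q>0$. One has $\Phi_E\cong\Z/(\ord q)\Z$, and the specialization map on $E(L)=L^\times/q^\Z$ is induced by $\ord$. For $c\geq1$ there is an exact sequence
\[
1\longrightarrow\mu_c(K)\longrightarrow E(K)[c]\longrightarrow\Z/c\Z,
\]
in which the last map sends $z$ to $j$ if $z^c=q^j$. Hence $E(K)$ contains $(\Z/c\Z)^2$ if and only if $K$ contains a root of unity of order $c$ and a $c$-th root of $q$.

An elliptic curve with non-split toric reduction is the unramified quadratic twist of a Tate curve. Frobenius then acts on its component group by $-1$.
\end{prg}

\section{Rigid-analytic description of optimal quotients}\label{analytic}

\begin{prg}\label{unif}
Let $\La$ be a free abelian group of finite rank. A \emph{period pairing} on $\La$ is a symmetric bimultiplicative map $[\cdot,\cdot]:\La\times\La\to K^\times$ such that $\angles{\cdot,\cdot}=\ord[\cdot,\cdot]$ is positive definite. Put $T=\Hom(\La,\Gm)$, and embed $\La$ in $T(K)$ by $\la\mapsto[\la,\cdot]$. We use the uniformization theorem in the following form; see \cite[\S\S1--2]{BL}, \cite[Ch.~6]{FvdP} and \cite{Ger}.

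\begin{enumerate}
\item[(a)] The quotient $T^\an/\La$ is the analytification of a principally polarized abelian variety $J$ with split toric reduction, and every such polarized variety arises in this way. The map $T^\an\to J^\an$ is a local isomorphism. The construction commutes with finite extensions $L/K$, and $J(L)=T(L)/\La$.
\item[(b)] Homomorphisms $f:J_1\to J_2$ between such varieties correspond bijectively to homomorphisms $T_1\to T_2$ carrying $\La_1$ into $\La_2$. Let $f^\vee:J_2\to J_1$ be the dual of $f$ with respect to the polarizations, and denote the induced maps of lattices again by $f$ and $f^\vee$. Then $f$ lifts to $x\mapsto x\circ f^\vee$.
\end{enumerate}
Restricting this lift to $\La_1$ gives
\begin{equation}\label{adjoint}
[f\la,\mu]=[\la,f^\vee\mu]\qquad(\la\in\La_1,\ \mu\in\La_2).
\end{equation}
Thus each of the two lattice maps determines the other, and $\End(J)$ is a subring of $\End(\La)$. A Tate curve is the case of the lattice $q^\Z$ with $[q,q]=q$; its torus is identified with $\Gm$ by evaluation at $q$.
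\end{prg}

\begin{prg}\label{setup}
Let $J$ be as in (\ref{unif}), for instance a Jacobian with split toric reduction and its canonical polarization. Let $\pi:J\to E$ be a non-zero homomorphism to an elliptic curve. By (\ref{neron}) and (\ref{tate}), $E$ is a Tate curve, say with period $q$. Write
\[
\pi^\vee(q)=c\,\la_E,\qquad c\geq1,\quad \la_E\in\La\text{ primitive},
\]
and let $\chi:T\to\Gm$ be evaluation at $\la_E$. On the lattice, $\chi(\la)=[\la,\la_E]\in K^\times$. Extending $\la_E$ to a basis of $\La$ gives a decomposition $T=\Gm\times S$, where $S$ is a split torus and $\chi$ is the first projection. By (\ref{unif})(b), $\pi$ lifts to $\chi^c$, that is,
\begin{equation}\label{power}
\pi(z,s)=z^c \bmod q^\Z .
\end{equation}
\end{prg}

\begin{lem}\label{key}
The map $\pi$ is smooth with connected kernel if and only if $\chi(\La)$ contains a root of unity of order $c$ and a $c$-th root of $q$.
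\end{lem}

\begin{proof}
The differential of $\pi$ at the origin is $c\,d\chi$. So $\pi$ is smooth if and only if $c\neq0$ in $K$, that is, if and only if $\C_K$ contains a root of unity of order $c$.

Let $W=\{z\in\C_K^\times\mid z^c\in q^\Z\}$. This discrete group contains $\chi(\La)$, and it is generated by the $c$-th roots of unity together with any one $c$-th root of $q$. By \eqref{power}, the reduced analytic space of $\ker\pi$ over $\C_K$ is $(W\times S^\an)/\La$. The spaces $\{z\}\times S^\an$ are connected, and $\La$ permutes them through $\chi$. Hence $\ker\pi$ is connected if and only if $\chi(\La)=W$. The lemma follows from these two equivalences.
\end{proof}

For the rest of this section we assume that $\pi$ is optimal.

\begin{prop}\label{coker}
For every finite extension $L/K$ we have $\pi(J(L))=cE(L)$. Moreover, $\coker\pi_*\cong\Z/c\Z$, and $E(K)$ contains $(\Z/c\Z)^2$. In particular, $c$ divides the number of roots of unity in $K$.
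\end{prop}

\begin{proof}
The first claim is \eqref{power}. Take $L$ unramified and large, and specialize as in (\ref{neron}); this gives $\pi_*(\Phi_J)=c\,\Phi_E$. By Lemma \ref{key}, $K$ contains a root of unity of order $c$ and a $c$-th root of $q$. In particular $c$ divides $\ord q$, and the remaining claims follow from (\ref{tate}).
\end{proof}

\begin{prg}
The criterion involves the following invariants. Let $e_0=\pi^\vee\circ\pi$, and let $e\in\End(J)\otimes\Q$ be the idempotent attached to $E$, that is, the non-zero idempotent proportional to $e_0$. Let $n$ and $r$ be the least positive integers with $ne\in\End(J)$ and $re\in\End(\La)$. Let $m$ be the least positive value of $\angles{\cdot,\la_E}$ on $\La$, and let $\la_E^\perp$ be the kernel of this linear form.
\end{prg}

\begin{thm}[Papikian--Rabinoff]\label{criterion}
The endomorphism $e_0$ is $c$ times a primitive element of $\End(\La)$, and
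\begin{equation}\label{formulas}
\begin{gathered}
n=cr,\qquad r=[\La:\la_E^\perp\oplus\Z\la_E],\\
cm=\ord q,\qquad c^2\angles{\la_E,\la_E}=n\ord q .
\end{gathered}
\end{equation}
Consequently, each of the conditions below implies all the others:
\begin{enumerate}
\item $\pi_*:\Phi_J\to\Phi_E$ is surjective;
\item $e_0$ is primitive in $\End(\La)$;
\item $c=1$;
\item $n=r$;
\item $\angles{\la_E,\la_E}=n\ord q$;
\item $m=\ord q$;
\item $n=[\La:\la_E^\perp\oplus\Z\la_E]$.
\end{enumerate}
\end{thm}

\begin{proof}
Define $a:\La\to\Z$ by $\chi(\la)^c=q^{a(\la)}$. By Lemma \ref{key}, $a$ is surjective. Taking valuations gives
\begin{equation}\label{val}
c\angles{\la,\la_E}=a(\la)\ord q .
\end{equation}
Hence $cm=\ord q$ and $\la_E^\perp=\ker a$. Also, $d=a(\la_E)$ is positive and equals $[\La:\la_E^\perp\oplus\Z\la_E]$.

Define $u\in\End(\La)$ by $u(\la)=a(\la)\la_E$. It is primitive, because its image contains the primitive vector $\la_E$. We have $e_0(\la)=\pi^\vee(q^{a(\la)})=c\,u(\la)$ and $u^2=du$. Therefore $e=u/d$ and $r=d$.

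Since $u$ is primitive, the endomorphism $f=ne$ of $J$ equals $tu$ for a positive integer $t$, and $n=td$. As $cu=e_0\in\End(J)$, we have $t\leq c$. By Lemma \ref{key} there is $\mu\in\La$ such that $\zeta=[\la_E,\mu]$ has order $c$. By \eqref{adjoint},
\[
[\la,f^\vee\mu]=[f\la,\mu]=\zeta^{t\,a(\la)}\qquad\text{for all }\la\in\La .
\]
The right side has valuation zero, so $f^\vee\mu=0$ by positive definiteness. Choosing $\la$ with $a(\la)=1$ now gives $\zeta^t=1$. Thus $t=c$ and $n=cd$. The last formula in \eqref{formulas} follows from \eqref{val} with $\la=\la_E$.

Each of (2)--(7) now says that $c=1$, and so does (1) by Proposition \ref{coker}.
\end{proof}

\section{Jacobians of genus two with two elliptic quotients}\label{surfaces}

\begin{prg}\label{weil}
We use the following classical theorem of Weil. Let $A$ be a principally polarized abelian surface over a field. Suppose that over no finite extension is $A$ a product of two elliptic curves with the product polarization. Then $A$ is the polarized Jacobian of a smooth curve of genus $2$ over the given field. See \cite[Thm.~1.3]{HNR}, and \cite[Appendice, Th.~4]{LS} for the descent of the curve.
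\end{prg}

\begin{thm}\label{existence}
Let $c\geq2$. Let $E_1$ and $E_2$ be elliptic curves over $K$ with toric reduction such that each $E_i(K)$ contains $(\Z/c\Z)^2$. Then there is a curve of genus $2$ over $K$ whose Jacobian $J$ has toric reduction, is isogenous to $E_1\times E_2$, and admits optimal quotients $\pi_i:J\to E_i$ with
\[
\coker(\Phi_J\to\Phi_{E_i})\cong\Z/c\Z\qquad(i=1,2).
\]
If $\Phi_{E_1}$ and $\Phi_{E_2}$ both have order $c$, then $\Phi_J=0$.
\end{thm}

\begin{proof}
Assume first that $E_1$ and $E_2$ are Tate curves. By (\ref{tate}), their periods have the form $q_i=w_i^c$ with $w_i\in K$, and $K$ contains a root of unity $\zeta$ of order $c$. On $\La=\Z\la_1\oplus\Z\la_2$ take the period pairing with matrix
\[
\begin{pmatrix} w_1&\zeta\\ \zeta&w_2\end{pmatrix}.
\]
By (\ref{unif}) it defines a principally polarized surface $J$ with split toric reduction, namely the quotient of $(\Gm^2)^\an$ by $\la_1=(w_1,\zeta)$ and $\la_2=(\zeta,w_2)$. The inclusion of the $i$-th factor of $\Gm^2$ sends $q_i$ to $c\la_i$, so it induces a homomorphism $\iota_i:E_i\to J$. The sum $\iota_1+\iota_2:E_1\times E_2\to J$ lifts to the identity of $\Gm^2$, so it is an isogeny.

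\emph{The quotients.} The character $(x_1,x_2)\mapsto x_i^c$ carries $\La$ into $q_i^\Z$, so it induces $\pi_i:J\to E_i$. In the notation of (\ref{setup}) we have $\chi=x_i$, and $\chi(\La)$ contains $\zeta$ and $w_i$. Hence $\pi_i$ is optimal by Lemma \ref{key}, and the cokernel on component groups is $\Z/c\Z$ by Proposition \ref{coker}.

\emph{The surface $J$ is a Jacobian.} By (\ref{weil}), it suffices to show that $J$ is not a polarized product over a finite extension. If it were, projection onto one factor would be an endomorphism $f\neq0,1$ with $f^2=f=f^\vee$. On $\La$ this is an orthogonal projection for $\angles{\cdot,\cdot}$. The basis $\la_1,\la_2$ is orthogonal, so the diagonal entries of the matrix of $f$ are
\[
\frac{\angles{f\la_i,\la_i}}{\angles{\la_i,\la_i}}=\frac{\angles{f\la_i,f\la_i}}{\angles{\la_i,\la_i}} .
\]
These are integers between $0$ and $1$, so $f\la_i$ is $0$ or $\la_i$. After replacing $f$ by $1-f$ if necessary, we have $f\la_1=\la_1$ and $f\la_2=0$. Then \eqref{adjoint} gives $\zeta=[f\la_1,\la_2]=[\la_1,f\la_2]=1$, a contradiction.

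\emph{The component group.} If both $\Phi_{E_i}$ have order $c$, then $w_1$ and $w_2$ are uniformizers. For $L/K$ finite and unramified, every point of $J(L)$ is then represented by a pair of units $(x_1,x_2)$, and so equals $\iota_1(x_1)+\iota_2(x_2)$. Units specialize to $0$ in $\Phi_{E_i}$. Hence the specialization map of $J$ is zero, and $\Phi_J=0$ by (\ref{neron}).

\emph{Non-split reduction.} Suppose finally that some $E_i$ is not a Tate curve, and let $K'/K$ be the unramified quadratic extension. By (\ref{tate}) over $K'$, the image of $E_i[c]$ in $\Phi_{E_i}$ is cyclic of order $c$. Frobenius acts on this image both trivially and by $-1$, so $c=2$. Quadratic twisting does not change the $2$-torsion, so the construction above applies to the Tate curves over $K$ that become isomorphic to $E_1$ and $E_2$ over $K'$. Put $\epsilon_i=1$ if $E_i$ is split and $\epsilon_i=-1$ otherwise. Since $\zeta=-1$, the map $\sigma:\la_i\mapsto\epsilon_i\la_i$ preserves the period pairing. It therefore defines an involution of the polarized surface, and $\pi_i\circ\sigma=\epsilon_i\pi_i$. Twisting by $\sigma$ along $K'/K$ gives a principally polarized surface over $K$ with homomorphisms to $E_1$ and $E_2$. The hypothesis of (\ref{weil}), and the required properties of these homomorphisms and of the reduction, can be checked over $K'$, where they have just been proved.
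\end{proof}

\begin{cor}
Let $c\geq2$. A Tate curve $E$ over $K$ is an optimal quotient of a Jacobian with split toric reduction, with $\coker\pi_*$ of order $c$, if and only if $E(K)$ contains $(\Z/c\Z)^2$. Whenever $c$ divides the number of roots of unity in $K$, there is an example of genus $2$ with $\Phi_J=0$ and $\Phi_E\cong\Z/c\Z$. In particular, Question \ref{question} has a negative answer.
\end{cor}

\begin{proof}
For the first claim, combine Proposition \ref{coker} with Theorem \ref{existence} for $E_1=E_2=E$. For the second, let the period of $E$ be the $c$-th power of a uniformizer.
\end{proof}

\end{document}
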